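# A short proof of Frediani's theorem on real Kodaira surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Frediani proved that the orbifold fundamental group determines the differentiable type of a real primary Kodaira surface, and that the moduli space of each topological type is irreducible and connected. We prove both statements at once, using only Liouville's theorem and affine geometry of the plane. In suitable coordinates, all surfaces of a given type are obtained from any one of them by a two-parameter rescaling. The same coordinates give the real parts and the list of types. There are 13 types when the torsion coefficient is even and 9 when it is odd, which corrects the earlier count of 17 and 13.

## 1. Introduction

Let $N$ be the group of affine maps of $\mathbb C^2$ of the form
$$g_{\alpha,\beta}(z,w)=(z+\alpha,\ w+\bar\alpha z+\beta),\qquad \alpha,\beta\in\mathbb C .$$
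Call a subgroup $G\subset N$ a *Kodaira group* if
$$\Lambda=\{\alpha: g_{\alpha,\beta}\in G\text{ for some }\beta\}\quad\text{and}\quad \Lambda_0=\{\beta: g_{0,\beta}\in G\}$$
are lattices in $\mathbb C$. Such a group acts freely, properly discontinuously and cocompactly. Since $g_{\alpha,\beta}$ and $g_{\alpha',\beta'}$ commute exactly when $\bar\alpha\alpha'$ is real, its centre is $\{g_{0,\beta}:\beta\in\Lambda_0\}$.

The *primary Kodaira surfaces* are the quotients $S=\mathbb C^2/G$ by Kodaira groups. This is Kodaira's description [Ko, §6]. It is also the starting point of [F], and we take it as the definition. One has $H_1(S,\mathbb Z)\cong\mathbb Z^3\oplus\mathbb Z/m$, and $m\ge1$ is called the *torsion coefficient*.

A *real Kodaira surface* is a pair $(S,\sigma)$, where $\sigma$ is an antiholomorphic involution of such a surface. Isomorphisms, diffeomorphisms and homeomorphisms of pairs must commute with the involutions. The lifts of $\mathrm{id}$ and $\sigma$ to $\mathbb C^2$ form the *orbifold fundamental group* $\Gamma$, which fits into the *orbifold sequence*
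$$1\to G\to\Gamma\to\mathbb Z/2\to1 .$$
An isomorphism of two such sequences is an isomorphism $\Gamma\to\Gamma'$ taking $G$ onto $G'$. Homeomorphic pairs have isomorphic sequences, as one sees by lifting the homeomorphism.

### Previous results

The main results of Frediani's paper [F] are the following.

**Theorem (Frediani).**
1. *The orbifold sequence of a real Kodaira surface determines its differentiable type.*
2. *The moduli space of real Kodaira surfaces of a fixed topological type is irreducible and connected.*

Her proof follows the orbifold group method of [CF1]. It divides into cases according to the real structure on the base curve, and reconstructs the matrix of a lift of $\sigma$ in each case. It then solves the reality equations, again case by case, in Borcea's period description [B] of the complex moduli space.

The simplest earlier proof that I know is due to Catanese and Frediani [CF2]. They give a short deduction of connectedness from their general theory of real principal torus bundles. That theory uses the Appell–Humbert family of such bundles and a uniqueness theorem for the affine representation of $\Gamma$, which relies on the corresponding theorem for real tori. It then describes the compatible complex structures by two linear maps between eigenspaces of $\sigma$. Our parameters $p,q$ below play the role of these two maps.

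### What is new

We give a direct proof of the following more precise statement.

**Theorem A.** *Let $(S,\sigma)$ be a real Kodaira surface. There are complex structures $J_{p,q}$ on $S$, depending real-analytically on $(p,q)\in\mathbb R_{>0}^2$, with these properties.*

* *$J_{1,1}$ is the given structure, and each $(S,J_{p,q},\sigma)$ is a real Kodaira surface.*
* *Every real Kodaira surface whose orbifold sequence is isomorphic to that of $(S,\sigma)$ is isomorphic to $(S,J_{p,q},\sigma)$ for exactly one $(p,q)$.*

Both parts of Frediani's theorem follow. All members of the family have the same underlying smooth pair, which gives (1). The isomorphism classes of a given topological type are parametrized bijectively by one real-analytic family. Its base $\mathbb R^2_{>0}$ is a connected real-analytic manifold, and hence irreducible. This gives (2).

The simplification comes from using a different fibration from the elliptic one. In suitable real coordinates, $\Gamma$ acts on a product of two planes. It acts on the first by translations, and every lift of $\sigma$ has exactly one fixed point on the second. These fixed points recover the action from the abstract group. The proof needs no period map, no Appell–Humbert family, no classification of real elliptic curves or tori, and no equations for complex structures. It is given in full in Sections 2 and 3.

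Section 4, which is not needed for Theorem A, treats the remaining results of [F].

**Theorem B.** *The real part of a real Kodaira surface is either empty or a four-sheeted covering of a torus, so it consists of at most four tori. For a fixed torsion coefficient $m$, there are exactly 13 topological types if $m$ is even and exactly 9 if $m$ is odd.*

The bound of four tori is due to Frediani. Her counts are 17 and 13, and Section 5 exhibits the repetitions in her list.

Some ingredients are familiar. Versions of Lemma 1 appear in [F] and [Ca], and we reprove it. Lemma 4 is an elementary instance of Bieberbach-type rigidity (compare [LR]), proved by a geometric form of the "centre kills cohomology" argument. The view of $S$ as a torus bundle with unipotent monodromy goes back to Thurston [T]. Involutions acting as $-1$ on torus fibres are standard for Lagrangian fibrations [CMS]. No result of these papers is assumed.

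## 2. Product coordinates

Put $c(z,w)=(\bar z,\bar w)$ and
$$A_{\lambda,\mu}(z,w)=(\lambda z,\ |\lambda|^2w+\mu z),\qquad \lambda\in\mathbb C^*,\ \mu\in\mathbb C.$$
These maps normalize $N$ and take Kodaira groups to Kodaira groups, because
$$c\,g_{\alpha,\beta}\,c=g_{\bar\alpha,\bar\beta},\qquad A_{\lambda,\mu}\,g_{\alpha,\beta}\,A_{\lambda,\mu}^{-1}=g_{\lambda\alpha,\ |\lambda|^2\beta+\mu\alpha}.\tag{1}$$
Conjugation by an element of $N$ changes neither $\Lambda$ nor $\Lambda_0$.

**Lemma 1.** *If a biholomorphism $\Phi$ of $\mathbb C^2$ conjugates a Kodaira group $G$ onto a Kodaira group, then $\Phi=nA_{\lambda,\mu}$ for some $n\in N$ and some $\lambda,\mu$.*

*Proof.* Write $\Phi=(\Phi_1,\Phi_2)$, and $\Phi g_{\alpha,\beta}=g_{\alpha',\beta'}\Phi$ for $g_{\alpha,\beta}\in G$. The centre goes to the centre, so $\Phi_1$ is $\Lambda_0$-periodic in $w$ and therefore depends only on $z$. From $\Phi_1(z+\alpha)=\Phi_1(z)+\alpha'$ we see that $\Phi_1'$ is $\Lambda$-periodic. Hence $\Phi_1=\lambda z+\text{const}$ and $\alpha'=\lambda\alpha$.

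Elements of $N$ have Jacobian determinant 1. So the Jacobian determinant $\lambda\,\partial\Phi_2/\partial w$ of $\Phi$ is $G$-invariant, hence a nonzero constant. Thus $\Phi_2=\nu w+\psi(z)$. Differentiating the second component of $\Phi g_{\alpha,\beta}=g_{\alpha',\beta'}\Phi$ in $z$ gives
$$\psi'(z+\alpha)-\psi'(z)=(|\lambda|^2-\nu)\,\bar\alpha .$$
So $\psi''$ is $\Lambda$-periodic, hence constant, and $\psi''\alpha=(|\lambda|^2-\nu)\bar\alpha$ for all $\alpha\in\Lambda$. Since $\Lambda$ spans $\mathbb C$ over $\mathbb R$, this forces $\psi''=0$ and $\nu=|\lambda|^2$. Now take $n\in N$ with $n(0)=\Phi(0)$. ∎

**Lemma 2.** *Every real Kodaira surface has a presentation in which $\Gamma\subset\hat N:=N\cup Nc$.*

*Proof.* Let $s$ be a lift of $\sigma$. The biholomorphism $sc$ conjugates $cGc$ onto $G$. By Lemma 1, $s=ns_0$ with $n\in N$ and
$$s_0(z,w)=(\lambda\bar z,\ |\lambda|^2\bar w+\mu\bar z).$$
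Since $s^2\in N$ and $s_0$ normalizes $N$, we have $s_0^2\in N$. As $s_0^2$ fixes the origin, $s_0^2=1$. Hence $|\lambda|=1$, and after rotating the coordinate $z$ we may assume $\lambda=1$. Then $s_0^2=1$ says that $\mu+\bar\mu=0$, and replacing $w$ by $w-\mu z/2$ turns $s_0$ into $c$. Both coordinate changes are of the kind considered in (1). ∎

From now on all presentations are of this form. Define global real coordinates $(x,u;y,t)$ on $\mathbb C^2$ by
$$\boxed{\,z=x+iy,\qquad w+\tfrac12z^2=u+x^2+2it.\,}$$
Let $X$ be the $(x,u)$-plane and $V$ the $(y,t)$-plane. The map $c$ is the identity on $X$ and $-1$ on $V$. If $\alpha=a+ib$, then $g_{\alpha,\beta}$ adds $2az+\beta+\alpha^2/2$ to $w+z^2/2$. Writing $\beta+\alpha^2/2=d+a^2+2ih$ with $d,h$ real, we obtain
$$g_{\alpha,\beta}(x,u;y,t)=(x+a,\ u+d;\ y+b,\ t+ay+h).$$
Thus $\hat N$ is the group of all maps of $X\times V$ of the form
$$(\xi,v)\longmapsto\big(\xi+\tau,\ \ \varepsilon U_av+v_0\big),\qquad U_a(y,t)=(y,\,t+ay),\tag{2}$$
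where $\tau=(a,d)\in X$, $\varepsilon=\pm1$ and $v_0\in V$. The quantities $\tau$, $a$ and $\varepsilon$ are homomorphisms on $\hat N$, and $N=\ker\varepsilon$.

Let $L\subset\Gamma$ be the kernel of $(\tau,\varepsilon)$. It is a discrete group of translations of $V$, and we regard it as a subgroup of $V$. The quotient $Q=\Gamma/L$ embeds in $X\times\{\pm1\}$, so **$Q$ is abelian**. It acts on $X$ and on $T=V/L$.

**Lemma 3.**

(a) *The lattices $\Lambda$ and $\Lambda_0$ are stable under complex conjugation, and $a(\Gamma)$ is infinite cyclic.*

(b) *$L$ is a lattice in $V$, and $\tau(\Gamma)\cong Q/\mathrm{torsion}$ is a lattice in $X$.*

(c) *$L=\{g\in G: g^n\in[\Gamma,\Gamma]\text{ for some }n\ge1\}$.*

*Proof.* Fix $s\in\Gamma\setminus G$. Conjugation by $s$ replaces the parameter $\alpha$ by $\bar\alpha$, and takes $g_{0,\beta}$ to $g_{0,\bar\beta}$. So both lattices are stable. If $\gamma\in\Gamma$ and $\gamma^2=g_{\alpha,\beta}$, then $4a(\gamma)=\alpha+\bar\alpha\in\Lambda\cap\mathbb R$. Also $a(G)=\operatorname{Re}\Lambda\neq0$. This proves (a).

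For $g_{\alpha,\beta}\in G$, the commutator $[g_{\alpha,\beta},s]\in L$ has $y$-coordinate $2\operatorname{Im}\alpha$. It equals $(0,\operatorname{Im}\beta)$ when $\alpha=0$. These vectors span $V$. Hence $L$ is a lattice and $[\Gamma,\Gamma]$ has finite index in it. Since $G/L\subset X$ is torsion-free, (c) follows.

Finally, $Q$ acts properly discontinuously and cocompactly on $X\times T$. As $T$ is compact, the same holds on $X$. So $\tau(\Gamma)$ is a lattice, and the kernel of $\tau$ on $Q$ has order at most 2. ∎

## 3. Proof of Theorem A

### The family

For $p,q>0$ let
$$D_{p,q}(x,u;y,t)=(x,\ qu;\ py,\ pt).$$
Conjugation by $D_{p,q}$ preserves the form (2): it multiplies $d$ by $q$ and $v_0$ by $p$. Its effect on $\Lambda$ and $\Lambda_0$ is
$$\alpha\mapsto\operatorname{Re}\alpha+ip\operatorname{Im}\alpha,\qquad \beta\mapsto q\operatorname{Re}\beta+ip\operatorname{Im}\beta.\tag{3}$$
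So $\Gamma_{p,q}=D_{p,q}\Gamma D_{p,q}^{-1}$ again defines a real Kodaira surface, and $D_{p,q}$ induces a diffeomorphism of $(S,\sigma)$ onto it. Let $J_{p,q}$ be the pulled-back complex structure on $S$. It is real-analytic in $(p,q)$, and $J_{1,1}$ is the given structure.

### Triangular maps

Call an affine map of $X\times V$ *triangular with weights $(p,q)$* if its linear part is
$$(x,u;y,t)\mapsto(\lambda x,\ \lambda^2q\,u+\mu x;\ \ \lambda p\,y,\ \lambda^2p\,t+\rho y),\tag{4}$$
with all coefficients real and $\lambda,p,q\neq0$. Triangular maps form a group, and weights multiply under composition. The map $D_{p,q}$ has weights $(p,q)$, and the map (2) has weights $(\varepsilon,1)$.

**Lemma 4.** *Every isomorphism $\phi:\Gamma\to\Gamma'$ of orbifold sequences is conjugation by a triangular map.*

*Proof.* By Lemma 3(c), $\phi(L)=L'$. By Lemma 3(b), $\phi$ therefore induces isomorphisms of lattices $\tau(\Gamma)\to\tau(\Gamma')$ and $L\to L'$. Extend them to linear automorphisms $H_X$ of $X$ and $M$ of $V$. Clearly $H_X\gamma=\phi(\gamma)H_X$ on $X$ for all $\gamma\in\Gamma$.

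An element $\gamma$ acts on $L$ by conjugation through its linear part $\varepsilon(\gamma)U_{a(\gamma)}$, and $\phi$ preserves $\varepsilon$. Hence
$$MU_{a(\gamma)}=U_{a(\phi\gamma)}M.\tag{5}$$

Every $s\in\Gamma\setminus G$ has exactly one fixed point $o(s)$ in $V$, because $1+U_a$ is invertible. The same holds for $\Gamma'$. Fix one such $s$, and let $H_V$ be the affine map with linear part $M$ that sends $o(s)$ to $o(\phi s)$. We claim that
$$H_V\gamma=\phi(\gamma)H_V\quad\text{on }V\tag{6}$$
for all $\gamma\in\Gamma$. By (5) the two sides have the same linear part, so it suffices that they agree at one point.

Equation (6) holds for $\gamma=s$ and for $\gamma\in L$ by construction. Since $Q$ is abelian, every conjugate $s_1$ of $s$ lies in $Ls$. So (6) holds for $s_1$, and $H_V$ sends $o(s_1)$ to $o(\phi s_1)$. For arbitrary $\gamma$ this gives
$$H_V\gamma\,o(s)=H_V\,o(\gamma s\gamma^{-1})=o\big(\phi(\gamma s\gamma^{-1})\big)=\phi(\gamma)\,o(\phi s)=\phi(\gamma)H_V\,o(s).$$
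This proves (6), so $\phi$ is conjugation by $H=H_X\times H_V$.

Taking $a(\gamma)\ne0$ in (5) shows that $M$ preserves the $t$-axis, say $M(y,t)=(m_1y,\ m_2t+\rho y)$. Then (5) reads $a(\phi\gamma)=\lambda a(\gamma)$ with $\lambda=m_2/m_1$. So the first component of $H_X$ is $\lambda x$, and $H$ has the form (4) with $p=m_1/\lambda$. ∎

The weights in Lemma 4 may be negative. The next lemma lets us correct the sign of $q$.

**Lemma 5.** *$\Gamma$ is normalized by a triangular map $R$ with weights $(\pm1,-1)$.*

*Proof.* Let $Q_0=\ker(a|_Q)$, and choose $f\in Q$ such that $a(f)$ generates $a(\Gamma)$. Then $Q=\langle f\rangle\times Q_0$, and $Q_0$ acts on $T$ by maps $v\mapsto\pm v+v_0$. We first find a map $R_T$ of $T$, also of this form, that commutes with $f$ and conjugates the action of each element of $Q_0$ to its inverse.

* Suppose $\varepsilon$ is nontrivial on $Q_0$. Then the abelian group $Q_0$ is generated by its elements with $\varepsilon=-1$, which act on $T$ as involutions. So every element of $Q_0$ acts on $T$ as its own inverse. Take $R_T=\mathrm{id}$.
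* Otherwise $Q_0$ acts by translations and $\varepsilon(f)=-1$, so $f$ fixes a point $o\in T$. Take $R_T(v)=2o-v$.

Let $R_X(x,u)=(x,-u+\mu x)$, with $\mu$ chosen so that $R_X$ fixes the vector $\tau(f)$. Then $R_X\times R_T$ commutes with $f$ and inverts $Q_0$ on $X\times T$. So it normalizes $Q$. Since $\Gamma$ consists of all lifts of elements of $Q$ to $X\times V$, any lift $R$ of $R_X\times R_T$ normalizes $\Gamma$. ∎

### Existence of $(p,q)$

Suppose the orbifold sequence of $(S',\sigma')$ is isomorphic to that of $(S,\sigma)$. By Lemma 4, $\Gamma'=H\Gamma H^{-1}$ with $H$ triangular, of weights $(p,q)$ say. Replacing $H$ by $HR$ if necessary, we get $q>0$. Replacing it by $Hs$ with $s\in\Gamma\setminus G$ if necessary, we also get $p>0$. Then
$$\Gamma'=K\,\Gamma_{p,q}\,K^{-1},\qquad\text{where }K=HD_{p,q}^{-1}\text{ has weights }(1,1).$$

For real $\lambda,\mu$, the holomorphic map $A_{\lambda,\mu}$ normalizes $\hat N$ and is given by
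$$(x,u;y,t)\mapsto(\lambda x,\ \lambda^2u+\mu x;\ \lambda y,\ \lambda^2t+\tfrac12\mu y).$$
Take for $\lambda,\mu$ the coefficients of $K$ in (4). Then $KA_{\lambda,\mu}^{-1}$ has linear part $\mathrm{id}\times U_a$ for some $a$. By (2), $K=\theta\,nA_{\lambda,\mu}$ with $n\in N$ and $\theta$ a translation of $X$.

Translations of $X$ commute with all of $\hat N$. So the *holomorphic* map $nA_{\lambda,\mu}$ already conjugates $\Gamma_{p,q}$ onto $\Gamma'$. Hence $(S',\sigma')\cong(S,J_{p,q},\sigma)$.

### Uniqueness of $(p,q)$

For a lattice $\Omega\subset\mathbb C$ stable under conjugation, write $\Omega\cap\mathbb R=\omega_1\mathbb Z$ and $\Omega\cap i\mathbb R=i\omega_2\mathbb Z$ with $\omega_1,\omega_2>0$. Put $r(\Omega)=\omega_2/\omega_1$.

By Lemma 1, an isomorphism of real Kodaira surfaces lifts to a map $nA_{\lambda,\mu}$. It conjugates an element of $Nc$ to a map with first component $(\lambda/\bar\lambda)\bar z+\text{const}$. Since lifts of the involutions lie in $Nc$ on both sides, $\lambda$ is real. By (1), the numbers $r(\Lambda)$ and $r(\Lambda_0)$ are therefore isomorphism invariants. By (3), their values for $J_{p,q}$ are $p\,r(\Lambda)$ and $(p/q)\,r(\Lambda_0)$. These determine $(p,q)$, and Theorem A is proved. ∎

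**Remark.** The moduli space does not grow if one allows arbitrary compact complex surfaces $S'$ homeomorphic to $S$. This standard fact does not involve real structures. Such an $S'$ is aspherical, hence minimal, and has $b_1=3$. By the Enriques–Kodaira classification [BHPV, VI.1] it is a primary Kodaira surface or is properly elliptic. In the second case $c_1^2=c_2=0$, so $\chi(\mathcal O)=0$, and the canonical bundle formula [BHPV, V.12] makes the base orbifold hyperbolic. The nilpotent group $\pi_1(S')$ would then surject onto a cocompact Fuchsian group, which is impossible.

## 4. Proof of Theorem B

### The real part

Put $Q^+=G/L$. Then $S=(X\times T)/Q^+$ is a bundle with fibre $T$ over the torus $X/\tau(G)$, and $\sigma$ covers a translation of this torus. If that translation is nontrivial, there are no real points.

Otherwise $Q$ contains an element $\iota$ with $\tau(\iota)=0$ and $\varepsilon(\iota)=-1$. It acts on $T$ by $v\mapsto v_0-v$, so its fixed set $P\subset T$ has four points. The real part is $(X\times P)/Q^+$, a four-sheeted covering of $X/\tau(G)$. It consists of one torus for each orbit of $Q^+$ on $P$.

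### Reduction to actions on $T$

By Lemma 4, a homeomorphism of pairs yields an isomorphism $Q\to Q'$ and an equivariant affine isomorphism $T\to T'$. Conversely, such data preserve $\varepsilon$, which is the eigenvalue of the linear part. By Lemma 3(b) they also give an equivariant linear isomorphism of $X$, and hence a diffeomorphism of pairs. So we must classify the affine actions $(Q,T)$.

Choose a basis of $L$ whose second vector lies on the $t$-axis, as the proof of Lemma 3 allows. We now write $(y,t)$ for coordinates in this basis, so that $T=\mathbb R^2/\mathbb Z^2$. Write $Q=\langle f\rangle\times Q_0$ as in Lemma 5. The linear part of $f$ is $\pm U_k$ for a nonzero integer $k$. After changing the sign of a basis vector if necessary, $k\geq1$.

The group $Q_0$ is $\langle e\rangle\times\langle\iota\rangle$ or $\langle e\rangle$, with $e$ of infinite order. By multiplying $e$ and $f$ by $\iota$, or $f$ by $e$, as needed, we arrange that exactly one generator has $\varepsilon=-1$. Put the origin of $T$ at a fixed point of that generator. This leaves three classes, where $E,F\in T$ and the conditions say that the generators commute.

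| Class | Action on $T$ | Conditions |
|---|---|---|
| I | $\iota v=-v,\quad ev=v+E,\quad fv=U_kv+F$ | $2E=2F=0,\quad U_kE=E$ |
| II | $ev=-v,\quad fv=U_kv+F$ | $2F=0$ |
| III | $ev=v+E,\quad fv=-U_kv$ | $E+U_kE=0$ |

All these actions occur. Let $f,e,\iota$ translate $X$ by $(k,0),(0,1),(0,0)$ respectively, and let $\Gamma\subset\hat N$ consist of all lifts of the resulting maps of $X\times T$. For $G=\Gamma\cap N$, the group $\Lambda\subset\mathbb Z+\frac i2\mathbb Z$ contains $i$ and an element with nonzero real part. The group $\Lambda_0$ is discrete and contains $2i$ and $4$, the latter because $e^4$ acts trivially on $T$. So $G$ is a Kodaira group.

### The torsion coefficient

Set $E=0$ in class II. The subgroup $G_0=\ker(a|_G)$ is abelian and acts on $V$ by the translations in $\mathbb Z^2+\mathbb ZE$. The quotient $G/G_0$ is generated by an element with linear part $U_n$, where $n=k$ in classes I and II and $n=2k$ in class III. Hence
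$$[G,G]=(U_n-1)(\mathbb Z^2+\mathbb ZE)\subset 0\times\mathbb Z\subset L .$$
The group $G/(0\times\mathbb Z)$ is torsion-free, since it acts faithfully by translations on the coordinates $(x,u,y)$. So $m$ is the index of $[G,G]$ in $0\times\mathbb Z$. Thus $m=n$ if $E$ has $y$-coordinate $0$, and $m=n/2$ if $E$ has $y$-coordinate $\frac12$.

### Normal forms

Put $Y=(\frac12,0)$ and $W=(0,\frac12)$. The following changes are available.

* Changing the basis by $U_1$ adds $W$ to those of $E,F$ that have $y$-coordinate $\frac12$.
* In class I, replacing $f$ by $fe$ adds $E$ to $F$.
* In classes I and II, moving the origin to $Y$ adds $kW$ to $F$.

In classes I and II, the vectors $E,F$ lie in $\{0,W,Y,Y+W\}$, and $E=Y$ requires $k$ even. In class III, $E$ is one of $0$, $W$, $(\frac12,\frac k4)$ and $(\frac12,\frac k4)+W$. Normalizing first $E$ and then $F$ leaves the rows below.

The last two columns give the number of real tori. In class I this is the number of orbits on $P=\{0,W,Y,Y+W\}$. A dash means that the row is omitted, either because the third change reduces it to $F=0$ or because $k$ would not be an integer.

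| Class | $E$ | $F$ | $k$ | $m$ even | $m$ odd |
|---|---|---|---|---|---|
| I | $0$ | $0$ | $m$ | 4 | 3 |
| I | $0$ | $Y$ | $m$ | 2 | 1 |
| I | $0$ | $W$ | $m$ | 2 | – |
| I | $W$ | $0$ | $m$ | 2 | 2 |
| I | $W$ | $Y$ | $m$ | 1 | 1 |
| I | $Y$ | $0$ | $2m$ | 2 | 2 |
| I | $Y$ | $W$ | $2m$ | 1 | 1 |
| II | | $0$ | $m$ | 0 | 0 |
| II | | $Y$ | $m$ | 0 | 0 |
| II | | $W$ | $m$ | 0 | – |
| III | $0$ | | $m/2$ | 0 | – |
| III | $W$ | | $m/2$ | 0 | – |
| III | $(\frac12,\frac k4)$ | | $m$ | 0 | 0 |

### The rows are distinct

The subgroup $Q_0$ is intrinsic, since it consists of the elements with linear part $\pm1$. So is the family of circles $y=\text{const}$, which are parallel to the common eigenline of the linear parts. The class is therefore intrinsic: class I is the one where $Q$ has torsion, and class III is the one where $\varepsilon(Q_0)=1$.

In classes I and III, the translations of $T$ induced by $Q$ form the group $\langle E\rangle$. This group is trivial, or is nontrivial and preserves each circle, or moves the circles. These alternatives distinguish the three listed values of $E$.

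In classes I and II, the set $P=\{0,W,Y,Y+W\}$ is intrinsic. It is the fixed set of the unique involution of $Q$ in class I, and of either generator of $Q_0$ in class II. It lies on two of the circles. Compare rows with the same class and the same $E$. A row with $F=Y$ differs from the others in that $Q$ exchanges these two circles. A row with $F=W$ has half as many orbits on $P$ as the row with $F=0$.

So there are exactly 13 types for even $m$ and 9 for odd $m$. ∎

The count is the same if homeomorphisms must preserve orientation, because the map $R$ of Lemma 5 reverses it.

## 5. Comparison with the earlier list

The difference from the counts 17 and 13 can be checked directly in the presentations of [F]. We use the case labels of the arXiv version. There $G$ has generators $g_1,\dots,g_4$, with $g_1,g_2$ central and $[g_3,g_4]=g_2^m$. Let $s$ denote the chosen lift of $\sigma$.

The eight cases labelled 1)A1) are given by
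$$sg_1s^{-1}=g_1,\quad sg_2s^{-1}=g_2^{-1},\quad sg_3s^{-1}=g_3g_2^{\,i},\quad sg_4s^{-1}=g_4^{-1}g_1^{\,j},\quad s^2=g_1^{\,l},$$
with $i,j,l\in\{0,1\}$. The exponents $i$ and $l$ matter only modulo 2, since we may multiply $g_3$ by a power of $g_2$ and $s$ by a power of $g_1$. Replacing $s$ by the lift $sg_4$ changes $(i,j,l)$ to $(i+m,\ j,\ l+j)$. This identifies two pairs of cases when $m$ is even, and four pairs when $m$ is odd.

For even $m$ there are also four cases labelled 1)A2)(a). Replacing $g_3$ by $g_3g_1$ identifies the two that have $s^2=g_3g_1$ with the two that have $s^2=g_3$.

What remains is $17-2-2=13$ cases for even $m$ and $13-4=9$ for odd $m$, in agreement with Theorem B.

Finally, case 1)A1)(b)(i)′, where $(i,j,l)=(1,0,0)$, is our class I with $E=0$ and $F=W$. Its real part consists of two tori for even $m$ and three for odd $m$, in place of the three and four listed in [F, §4].
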